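\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\sat}{\operatorname{sat}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sN}{\mathsf{N}}

\title{On Sparse Maximal Graphs with No Subdivided Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A graph is saturated for subdivisions of $K_t$ if it contains no subdivision of $K_t$, but acquires one whenever an edge is added. Ferrara, Jacobson, Milans, Tennenhouse, and Wenger constructed such graphs with $n$ vertices and roughly $tn/2$ edges. We show that for large $n$, there are examples with at most $3n$ edges whatever the value of $t$, and that the minimum number of edges is $(2+O(1/t))n$.
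\end{abstract}

\section{Introduction}

All graphs here are finite and simple. A \emph{subdivision} of $K_t$, or a $TK_t$, is obtained from $K_t$ by replacing its edges with internally disjoint paths. The $t$ original vertices are its \emph{branch vertices}. We call a graph \emph{saturated} if it contains no $TK_t$, but joining any two nonadjacent vertices creates one. The \emph{saturation number} $\sat(n,\Sub(K_t))$ is the least number of edges in a saturated graph on $n$ vertices.

In 1964, Erd\H{o}s, Hajnal, and Moon showed that an edge-maximal graph with no $K_t$ subgraph has at least $(t-2)n-\binom{t-1}{2}$ edges, and that this is sharp~\cite{EHM}. The large literature that followed is surveyed in~\cite{CFFS}. For subdivisions, the \emph{densest} saturated graphs have $\Theta(t^2n)$ edges when $n$ is large, by theorems of Bollob\'as and Thomason~\cite{BT} and Koml\'os and Szemer\'edi~\cite{KS}. Much less is known about the sparsest ones, apart from the classical values $n-1$ for $t=3$ and $2n-3$ for $t=4$.

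The problem of estimating $\sat(n,\Sub(K_t))$ was taken up by Ferrara, Jacobson, Milans, Tennenhouse, and Wenger~\cite{FJMTW}. For $t=5$ they found saturated graphs with $\lceil (3n+4)/2\rceil$ edges, whereas Wagner's theorem~\cite{Wagner} forces $\frac{11}{6}n-O(1)$ edges in an edge-maximal graph with no $K_5$ minor. For general $t$ they gave an upper bound of roughly $tn/2$, which to our knowledge has not been improved. This left open whether the coefficient of $n$ has to grow with $t$ at all. Aires raised the corresponding question for minors, and constructed edge-maximal graphs with no $K_6$, $K_7$, or $K_8$ minor whose ratios of edges to vertices approach $\frac{23}{14}$, $\frac{19}{12}$, and $\frac{14}{9}$ respectively~\cite{AiresMinors}.

We shall show that the coefficient for subdivisions does not grow, and that it tends to $2$. More precisely, for $t\ge 200$ and $n\ge t^4$,
\[
\left(2-\frac{2}{t-1}\right)n\;\le\;\sat(n,\Sub(K_t))\;\le\;\left(2+\frac{75}{t}\right)n.
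\]
The lower bound holds for all $t\ge5$, and a separate construction gives $\sat(n,\Sub(K_t))\le 3n$ for all $t\ge 5$ and $n\ge t^3$. Thus, however large $t$ is, a maximal graph with no $TK_t$ need not have more edges than a planar graph can, up to an additive constant, and for large $t$ it can have far fewer. Our lower bound also shows that for $t=7$ and $t=8$ the saturation number for subdivisions exceeds the one for minors, reversing the situation at $t=5$.

\section{Main Results}

Throughout, $t\ge 5$. We shall often use the fact that every cycle in a $TK_t$ contains at least three branch vertices.

Our main construction encodes a disjoint paths problem which falls one path short of having a solution. Most of its vertices lie in grids that can be filled with paths in either of two directions. Any edge added to a grid is a shortcut in one of these directions, and the vertex it saves can be moved to the boundary and used there.

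Let $X$ be the graph whose vertices are the integer points $(x,y)$ with $1\le x,y\le 2m$ and $x+y$ even, two points being adjacent when both coordinates differ by exactly $1$. This \emph{grid} is bipartite, and has $2m^2$ vertices and $(2m-1)^2$ edges. Its four \emph{sides} $\sW,\sE,\sS,\sN$ are given by $x=1$, $x=2m$, $y=1$, and $y=2m$ respectively. Each side has $m$ vertices, and the union of the sides is the \emph{boundary}. Only the two \emph{corners} $(1,1)$ and $(2m,2m)$ lie on more than one side. The automorphisms $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(2m+1-x,2m+1-y)$ together permute the sides transitively.

A \emph{horizontal crossing} is a path from $\sW$ to $\sE$, and a \emph{vertical crossing} is a path from $\sS$ to $\sN$. Every crossing has at least $2m$ vertices. Let $C_j$ be the column $x=j$, and let $c_j$ be the boundary vertex $(j,1)$ if $j$ is odd and $(j,2m)$ if $j$ is even. For $1\le i\le m$, the vertices with $y\in\{2i-1,2i\}$ form a horizontal crossing, which we call a \emph{zigzag}. Given a vertex $u$, write $x(u)$ for its first coordinate, $L(u)$ for the part of its zigzag from $\sW$ to $u$, and $R(u)$ for the part from $u$ to $\sE$.

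\begin{lem}\label{lem:grid}
Let $1\le a\le b\le 2m$. If $a>1$ choose $u\in C_{a-1}$, and if $b<2m$ choose $v\in C_{b+1}$. Then $X$ has $m-1$ disjoint horizontal crossings which avoid $c_a,\dots,c_b$, and which avoid $L(u)$ and $R(v)$ whenever these are defined.
\end{lem}

\begin{proof}
There is exactly one vertex $o_j$ to be avoided in each column $C_j$. It is enough to find, for each $j<2m$, a perfect matching between $C_j-o_j$ and $C_{j+1}-o_{j+1}$, since the union of these matchings consists of $m-1$ disjoint crossings.

If $j+1<a$ or $j>b$, then $o_j$ and $o_{j+1}$ lie on one zigzag, and the other zigzags supply the matching. Otherwise $o_j=c_j$ or $o_{j+1}=c_{j+1}$. Now $C_j\cup C_{j+1}$ induces a path on $2m$ vertices which alternates between the two columns and has ends $c_j$ and $c_{j+1}$. Deleting one end, together with any vertex of the other column, leaves at most two paths, each with an even number of vertices. These have perfect matchings.
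\end{proof}

We can now describe the graph $G$. Let $t\ge200$, and put $r=\lfloor t/4\rfloor-12$ and $m=\lfloor r^2/3\rfloor$.

\medskip\noindent\emph{Terminals.} Take $t$ vertices, called \emph{terminals}, and divide them as equally as possible into four classes $Z_F$, one for each side $F$. In $Z_F$ choose twelve \emph{special} terminals $p_{iF},q_{iF}$, where $1\le i\le 6$. The other $r$ or $r+1$ terminals of the class are \emph{ordinary}.

\medskip\noindent\emph{Demands.} The following pairs of terminals are called \emph{demands}.
\begin{itemize}
\item There are $24$ \emph{short} demands $p_{iF}q_{iF}$.
\item There are $3m-2$ \emph{horizontal} demands, each with one end in $Z_\sW$ and one in $Z_\sE$. Each of the $24$ special terminals of these classes lies in exactly one horizontal demand, whose other end is ordinary. The remaining $3m-26$ horizontal demands have two ordinary ends, and cover all the ordinary terminals of $Z_\sW\cup Z_\sE$. This is possible since $r+1\le 3m-26\le r^2$.
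\item There are $3m-2$ \emph{vertical} demands, chosen in the same way between $Z_\sS$ and $Z_\sN$.
\end{itemize}
Two terminals are adjacent in $G$ exactly when they do not form a demand.

\medskip\noindent\emph{Grids.} Add six disjoint copies $X_1,\dots,X_6$ of $X$. To \emph{attach} a terminal of $Z_F$ to a grid is to join it to every vertex on side $F$ of that grid. Attach each ordinary terminal to all six grids. Attach $p_{iF}$ to $X_1,X_2,X_3$, and $X_i$, and attach $q_{iF}$ to $X_4,X_5,X_6$, and $X_i$. Thus $X_i$ is the only grid to which both $p_{iF}$ and $q_{iF}$ are attached.

\medskip\noindent\emph{Switches.} A \emph{switch} for two disjoint demands $z_1z_3$ and $z_2z_4$ is a new $4$-cycle $d_1d_2d_3d_4$ with each $d_j$ joined to $z_j$. For each $i$ and each $F\ne\sW$, add a switch for $p_{i\sW}q_{i\sW}$ and $p_{iF}q_{iF}$; we say that it has \emph{index} $i$. Finally, fix a horizontal demand $\alpha$ and a vertical demand $\beta$, both with ordinary ends, and add a switch for $\alpha$ and $\beta$. There are $19$ switches in all.

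\medskip
Let $A$ be the set of terminals and switch vertices, so $|A|=t+76$. A vertex of $A$ has \emph{type} $F$ if it lies in $Z_F$ or is a switch vertex with a neighbor in $Z_F$. A pair of vertices is \emph{exceptional} if it consists of two vertices of $A$, or of a vertex of type $F$ and a vertex on side $F$ of a grid, or of two copies of the same corner.

\begin{thm}\label{thm:gadget}
The graph $G$ contains no $TK_t$. If $u$ and $v$ are nonadjacent and do not form an exceptional pair, then $G+uv$ contains a $TK_t$.
\end{thm}

\begin{proof}
A \emph{routing} is a family of paths, one between the ends of each demand, whose interiors are pairwise disjoint and contain no terminal. A routing and the edges between terminals together form a $TK_t$. Conversely, each nonterminal of $G$ has degree at most $4+2\lceil t/4\rceil<t-1$. So a $TK_t$ in $G$ would have the terminals as its branch vertices, and would contain a routing.

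Suppose $G$ has a routing. The interior of each of its paths lies in a single grid or switch, which we say \emph{serves} the demand. Among the four terminals adjacent to a switch, the only demands are the two for which it was built. Serving either takes three of its four vertices, so the switch serves at most one. Hence the three switches of index $i$ leave one of the four demands $p_{iF}q_{iF}$ unserved, and that demand must be served by $X_i$.

This leaves fewer than $2m^2$ vertices of $X_i$ for horizontal and vertical demands. Each of these needs a crossing, so $X_i$ serves at most $m-1$ of them. Counting the switch for $\alpha$ and $\beta$, at most $6(m-1)+1=6m-5$ horizontal and vertical demands are served. But there are $6m-4$ of them, so $G$ contains no $TK_t$.

For the second claim we shall find a routing in $G+uv$. A switch can serve either of its demands while avoiding any one prescribed vertex adjacent to an end of the other demand. Consequently:
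\begin{itemize}
\item[$(*)$] For any $i$ and $F$, the switches of index $i$ can serve the three short demands $p_{iF'}q_{iF'}$ with $F'\ne F$, while avoiding any one prescribed switch vertex of type $F$.
\end{itemize}
Indeed, if $F=\sW$ then each switch serves its demand other than $p_{i\sW}q_{i\sW}$. If $F\neq\sW$, we do the same except that the switch built for $p_{iF}q_{iF}$ serves $p_{i\sW}q_{i\sW}$. We use nothing about these switches beyond $(*)$, so the four sides play interchangeable roles in what follows, and we may apply the symmetries of $X$.

We first find a path $P$ through $uv$ which joins the ends of a horizontal demand. In each grid that $P$ meets, we also find $m-1$ disjoint horizontal crossings avoiding $P$, and a \emph{spare} boundary vertex which lies on neither $P$ nor these crossings. Since the pair is not exceptional, at least one of $u,v$ is in a grid.

\smallskip
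\emph{Case 1: $u$ and $v$ lie in the same grid.} The differences of their two coordinates have the same parity, so one of these differences is at least $2$ in absolute value. By symmetry assume $x(v)\ge x(u)+2$. Let $P$ consist of $L(u)$, $uv$, and $R(v)$, extended to the ends of $\alpha$. Apply Lemma~\ref{lem:grid} with $a=x(u)+1$ and $b=x(v)-1$, and take $c_a$ as the spare vertex.

\smallskip
\emph{Case 2: $u$ and $v$ lie in different grids.} They are not copies of the same corner, so after exchanging the coordinates if necessary, they are neither both on side $\sW$ nor both on side $\sE$. We may therefore name them so that $x(u)<2m$ and $x(v)>1$. Define $P$ as in Case~1. Apply Lemma~\ref{lem:grid} with $(a,b)=(x(u)+1,2m)$ in the grid of $u$, and with $(a,b)=(1,x(v)-1)$ in the grid of $v$. In each, take $c_a$ as the spare vertex.

\smallskip
\emph{Case 3: $u\in A$ and $v$ lies in a grid.} By symmetry assume $u$ has type $\sW$, so that $x(v)>1$. Let $z=u$ if $u$ is a terminal, and otherwise let $z$ be the terminal adjacent to $u$. There is a horizontal demand $zz'$ with $z'$ ordinary. Let $P$ run from $z$ to $u$, then along $uv$ and $R(v)$, and then to $z'$. Apply Lemma~\ref{lem:grid} with $(a,b)=(1,x(v)-1)$, and take $(1,1)$ as the spare vertex.

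\smallskip
It remains to route the other demands. As $P$ meets at most two grids, we can declare three grids horizontal and three vertical so that every grid met by $P$ is horizontal, and each of the triples $X_1,X_2,X_3$ and $X_4,X_5,X_6$ contains both kinds. In each grid missed by $P$, take $m-1$ disjoint crossings in its declared direction which avoid $(1,1)$, and make $(1,1)$ the spare vertex. These crossings are given by Lemma~\ref{lem:grid} with $(a,b)=(1,2m)$, with the coordinates exchanged if the grid is vertical.

For each $i$, choose a side $F$ containing the spare vertex of $X_i$. Route $p_{iF}q_{iF}$ through that vertex, and route the other three short demands with this value of $i$ through the switches of index $i$. Route $\beta$ through the last switch. These paths can meet the interior of $P$ only in Case~3, when $u$ is a switch vertex. In that case every spare vertex is a copy of $(1,1)$, so we choose $F=\sW$ for every $i$. If the switch containing $u$ has an index, then we avoid $u$ by $(*)$. Otherwise $u$ is adjacent to an end of $\alpha$, and we route $\beta$ so as to avoid it.

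In each direction we are left with $3m-3$ demands and $3m-3$ disjoint crossings. A crossing can serve any demand of its direction whose ends are both attached to its grid. At most twelve of the demands in this direction have an end $p_{iF}$, and we assign them to crossings in one of $X_1,X_2,X_3$ which has this direction. This is possible because $m-1\ge12$. Likewise, we assign those with an end $q_{iF}$ to one of $X_4,X_5,X_6$. The remaining demands have ordinary ends, and take the remaining crossings in any order. This completes the routing.
\end{proof}

To pass from one graph to graphs of every large order, we glue copies along a clique. Aires used such gluing for maximally linkless graphs~\cite{AiresLinkless} and for minors~\cite{AiresMinors}. The lemma below is the analogue for subdivisions of lemmas of Naimi, Pavelescu, and Pavelescu on linkless graphs~\cite{NPP}, and we also borrow their device of adding vertices of degree $2$. Call an edge \emph{non-triangular} if it lies in no triangle.

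\begin{lem}\label{lem:glue}
Let $G_1$ and $G_2$ be graphs which share an edge $xy$ and no vertices other than $x$ and $y$.
\begin{itemize}
\item[(a)] If neither graph contains a $TK_t$, then $G_1\cup G_2$ contains no $TK_t$.
\item[(b)] Every saturated graph with at least three vertices is $2$-connected.
\item[(c)] If $G_1$ and $G_2$ are saturated and $xy$ is non-triangular in $G_1$, then $G_1\cup G_2$ is saturated.
\end{itemize}
\end{lem}

\begin{proof}
(a) Suppose $T$ is a $TK_t$ in the union. Two branch vertices are joined by $t-1>2$ internally disjoint paths, so we may assume that all the branch vertices lie in $G_1$. Then $T\cap G_2$ contains at most two branch vertices, and hence no cycle. Its vertices other than $x$ and $y$ have degree $2$, so its edges, if there are any, form a single path from $x$ to $y$. Replacing this path by the edge $xy$ gives a $TK_t$ in $G_1$.

(b) An edge added between two components is a bridge, so it cannot lie in a $TK_t$. Suppose $x$ is a cut vertex, and let $u,v$ be neighbors of $x$ on different sides of it. Adding $uv$ amounts to gluing the two sides to the triangle $uxv$, one along $ux$ and one along $vx$. By (a), this creates no $TK_t$.

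(c) By (a), and since each $G_i$ is saturated, we need only consider a new edge $uv$ with $u\notin V(G_2)$ and $v\notin V(G_1)$. As $xy$ is non-triangular in $G_1$, we may assume $u$ is not adjacent to $x$. By (b), there is a path from $v$ to $x$ in $G_2-y$. So $(G_1\cup G_2)+uv$ contains a subdivision of $G_1+ux$, and therefore a $TK_t$.
\end{proof}

A triangle is trivially saturated. So (c) lets us \emph{cap} a non-triangular edge of a saturated graph, by adding a new vertex adjacent to its two ends, and the result is again saturated. Gluing along an edge does not put any other old edge into a new triangle, so we may cap any set of non-triangular edges.

\begin{thm}\label{thm:two}
If $t\ge200$ and $n\ge t^4$, then $\sat(n,\Sub(K_t))\le\left(2+\frac{75}{t}\right)n$.
\end{thm}

\begin{proof}
Add edges to $G$ one at a time, without creating a $TK_t$, until we reach a saturated graph $G^*$. By Theorem~\ref{thm:gadget}, every edge of $G^*$ is an edge of a grid or an exceptional pair. Write $k=t+76$. Since $t\ge200$, we have $k\le 1.4t$ and $r\ge (t-51)/4$, whence $m\ge t^2/90$ and $k\le 2m$. So $G^*$ has $\nu=12m^2+k\le t^4$ vertices, and its number of edges is at most
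\[
6(2m-1)^2+\binom{k}{2}+6mk+30\;\le\;24m^2+7mk\;\le\;\left(2+\frac{75}{t}\right)12m^2 .
\]
In particular, $G^*$ has at most $(2+75/t)(\nu-2)$ edges.

Each grid has $2(m-1)^2$ vertices off its boundary. Such a vertex lies in no exceptional pair, so its neighbors in $G^*$ are its four neighbors in the grid. These are pairwise nonadjacent in $G^*$, since no exceptional pair lies within one grid. Counting the two edges from each such vertex to the next column, we find at least $24(m-1)^2\ge\nu$ non-triangular edges in $G^*$.

Write $n-2=j(\nu-2)+h$ with $j\ge1$ and $0\le h<\nu-2$. Glue $j$ copies of $G^*$ along one non-triangular edge. This edge stays non-triangular at each step, so the result is saturated by Lemma~\ref{lem:glue}. Now cap $h$ non-triangular edges. We obtain a saturated graph with $n$ vertices and at most $j(2+75/t)(\nu-2)+2h\le(2+75/t)n$ edges.
\end{proof}

Next we give a bound which holds for every $t$. Here, as in constructions from~\cite{FJMTW,AiresMinors}, the obstruction is simply a shortage of vertices of large degree. The saving comes from making almost all edges non-triangular and then capping them.

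\begin{thm}\label{thm:three}
If $t\ge5$ and $n\ge 3t$, then
\[
\sat(n,\Sub(K_t))\le\left(3-\frac{6}{t+1}\right)n+\frac32t^2.
\]
In particular, $\sat(n,\Sub(K_t))\le 3n$ for $n\ge t^3$.
\end{thm}

\begin{proof}
Let $s=t-1\ge 4$, and take indices modulo $s$. Let $Y$ be the bipartite graph with vertices $a_i,b_i$ in which $a_i$ is adjacent to $b_{i'}$ unless $i'\in\{i,i+1\}$. Form $H_j$ from a clique $z_0,\dots,z_{s-1}$ and $j$ disjoint copies of $Y$, by joining every copy of $a_i$ and of $b_i$ to $z_i$. Each vertex outside the clique has degree $t-2$, so $H_j$ contains no $TK_t$.

Consider a new edge. One of its ends lies in a copy of $Y$. Shifting the indices is an automorphism of $H_j$, as is the map which exchanges $a_i$ with $b_{-i}$ and $z_i$ with $z_{-i}$. So we may assume that the new edge is $a_0u$. It is enough to find paths from $a_0$ to all $s$ vertices of the clique, disjoint except at $a_0$. We already have the paths $a_0z_0$ and $a_0b_iz_i$ for $2\le i\le s-1$, and only $z_1$ is missing.

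The unused vertices of this copy of $Y$ are $a_1,\dots,a_{s-1},b_0,b_1$. They induce a connected graph $Y'$, since $b_0$ is adjacent to $a_1,\dots,a_{s-2}$ and $b_1$ is adjacent to $a_2,\dots,a_{s-1}$. Each $b_i$ with $2\le i\le s-1$ has a neighbor in $Y'$, as its degree in $Y$ is $s-2\ge2$. It follows that $Y$ is also connected. If $u=z_1$ we are done. If $u$ lies in $Y'$ or in another copy of $Y$, then we can continue from $u$ to $z_1$ within that connected graph. Otherwise $u=z_i$ for some $2\le i\le s-1$. Then we use the new edge to reach $z_i$, and go from $a_0$ through $b_i$ and $Y'$ to $z_1$. Hence $H_j$ is saturated.

The graph $H_j$ has $s+2js$ vertices. It has $js^2$ edges outside the clique, and all of them are non-triangular, because $Y$ is bipartite and $a_i$ is not adjacent to $b_i$. Let
\[
j=\left\lceil\frac{n-s}{s(s+2)}\right\rceil\qquad\text{and}\qquad h=n-s-2js.
\]
Then $h\le js^2$. Also $h\ge0$: for $j=1$ this follows from $n\ge3s$, and for $j\ge2$ from $n-s>(j-1)s(s+2)\ge2js$. Capping $h$ edges gives a saturated graph on $n$ vertices whose number of edges is
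\[
\binom s2+js^2+2h\;\le\;2n+\binom s2+js(s-4)\;\le\;\left(2+\frac{s-4}{s+2}\right)n+\frac32s^2 .
\]
Since $2+\frac{s-4}{s+2}=3-\frac{6}{t+1}$, the theorem follows.
\end{proof}

We end with the matching lower bound. The removal of vertices of small degree follows~\cite{AiresLinkless,AiresMinors}. The additional point is that a vertex of degree $3$ which cannot be removed must have a neighbor of very large degree.

\begin{thm}\label{thm:lower}
If $t\ge5$ and $n\ge t-1$, then every saturated graph on $n$ vertices has at least $\left(2-\frac{2}{t-1}\right)n$ edges.
\end{thm}

\begin{proof}
Put $\lambda=2-\frac{2}{t-1}=\frac{2(t-2)}{t-1}$, and let $H$ be saturated. We use induction on $n$. If $n=t-1$, then $H$ is complete and has $\binom{t-1}{2}\ge2(t-2)=\lambda n$ edges. So let $n\ge t$. By Lemma~\ref{lem:glue}(b), every vertex has degree at least $2$.

Suppose first that some vertex $w$ of degree at most $3$ has pairwise adjacent neighbors. Let $e$ be a non-edge of $H-w$, and let $T$ be a $TK_t$ in $H+e$. Then $w$ is not a branch vertex of $T$. If $T$ contains a path $uwv$, then it does not contain $uv$, as the triangle would have at most two branch vertices. So we can replace this path by $uv$. Thus $H-w$ is saturated, and $H$ has at least $\lambda(n-1)+2\ge\lambda n$ edges.

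We may now assume that each vertex $w$ of degree at most $3$ has two nonadjacent neighbors $u,v$. Let $T$ be a $TK_t$ in $H+uv$; it must use $uv$. It must also use $w$, or else we could replace $uv$ by the path $uwv$. As before, $w$ is not a branch vertex, and $T$ cannot contain both $wu$ and $wv$. Hence $w$ has degree exactly $3$, and we may assume that $T$ contains $wu$ but not $wv$. If $u$ were not a branch vertex, then replacing the path $wuv$ by the edge $wv$ would give a $TK_t$ in $H$. So $u$ is a branch vertex, and its degree in $H$ is at least $t-2$.

Therefore $H$ has minimum degree at least $3$, which settles the case $t=5$. For $t\ge6$, give each vertex a charge equal to its degree, and let each vertex of degree at least $t-2$ send $\frac{t-5}{t-1}$ to each of its neighbors of degree $3$. A vertex of degree $3$ ends with at least $3+\frac{t-5}{t-1}=2\lambda$. A vertex of degree $d\ge t-2$ ends with at least $\frac{4d}{t-1}\ge2\lambda$. Every other vertex keeps a charge of at least $4>2\lambda$. The degrees of $H$ thus sum to at least $2\lambda n$, as required.
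\end{proof}

\section{Conclusion}

For large $n$, the ratio $\sat(n,\Sub(K_t))/n$ is at most $3$ for every $t\ge5$, and it differs from $2$ by $O(1/t)$. This determines the saturation number for subdivisions of $K_t$ asymptotically as $t\to\infty$. We have not determined the coefficient of $n$ for any individual $t\ge6$. In particular, we do not know whether for large $t$ it lies above $2$, lies below $2$, or is exactly $2$.

\end{document}
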